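\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GSA}{\mathsf{GSA}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{How large is the Gaussian surface area of a small spectrahedron?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every fixed $\delta>0$, a spectrahedron in $\R^n$ that is defined by $d\times d$ matrices and has Gaussian measure $\Omega(1)$ has Gaussian surface area $O(d^{\delta}n^{1/8})$. For such sets and polynomial $d$, the exponent $1/8$ obtained by Arunachalam, Regev and Yao is therefore optimal. It follows that no spectrahedron of polynomial size, whatever its measure, has surface area $\Theta(n^{1/4})$, which answers their question. We also raise their lower bound to $\Omega(n^{1/8}\log^{1/4}d)$ for $n\le d\le e^{\sqrt n}$.
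\end{abstract}

\section{Introduction}

A \emph{spectrahedron of size $d$} is the solution set
\[
S=\Big\{x\in\R^n:\sum_i x_iA^{(i)}\preceq B\Big\}
\]
of a linear matrix inequality with real symmetric $d\times d$ coefficients. With $\G^n$ denoting standard Gaussian measure, its \emph{Gaussian surface area} is
\[
\GSA(S)=\liminf_{t\to0^+}\frac{\G^n(\{x:0<\operatorname{dist}(x,S)\le t\})}{t}\;.
\]
Bounds on this quantity translate into learning algorithms~\cite{KOS,PSW}. Every convex set has $\GSA$ of $O(n^{1/4})$ by a theorem of Ball~\cite{Ball}, and Nazarov~\cite{Naz} attained this order with a polytope having $e^{\Theta(\sqrt n)}$ facets. For diagonal matrices the bound drops to $O(\sqrt{\log d})$, a result of Nazarov recorded in~\cite{KOS}. Arunachalam, Regev and Yao~\cite{ARY} found that non-commuting matrices behave differently: a random spectrahedron of size $\Theta(n^{3/4})$ built from the Gaussian orthogonal ensemble (GOE) has $\GSA$ of $\Theta(n^{1/8})$. They asked how much larger it can get, and in particular whether polynomial size is enough to reach Ball's bound. Our main theorem says that their exponent cannot be beaten by sets of non-negligible measure.

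\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $C>0$ such that for all $n,d\ge1$ and $0<\alpha\le1/2$, every spectrahedron $S\subseteq\R^n$ of size $d$ with $\G^n(S)\ge\alpha$ satisfies
\[
\GSA(S)\le \exp(\alpha^{-C})\cdot d^{\delta}\,n^{1/8}\;.
\]
\end{theorem}

Convex sets of small measure are far from attaining Ball's bound, so the question of~\cite{ARY} has a negative answer with no assumption on the measure.

\begin{corollary}\label{cor:main}
For every $a>0$ there is $c>0$ such that every spectrahedron $S\subseteq\R^n$ of size at most $n^a$ has $\GSA(S)=O(n^{1/4}/\log^c n)$.
\end{corollary}

Some dependence on $d$ is needed in Theorem~\ref{thm:main}, since direct sums improve on the example of~\cite{ARY}.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ and all $n\le d\le e^{\sqrt n}$, there is a spectrahedron $S\subseteq\R^n$ of size at most $d$ with $\G^n(S)\ge1/2$ and $\GSA(S)\ge c\,n^{1/8}(\log d)^{1/4}$, where $c>0$ is an absolute constant.
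\end{theorem}

Thus for each fixed $a\ge1$, the largest $\GSA$ of a spectrahedron of size $n^a$ and measure at least $1/2$ is $n^{1/8+o(1)}$, and it is not $O(n^{1/8})$. At $d=e^{\sqrt n}$, Theorem~\ref{thm:lower} gives the order of Nazarov's example. Two questions are left open. We do not know whether the exponent $1/8$ persists for sets of polynomially small measure, for which we prove only Corollary~\ref{cor:main}. Nor do we know whether $d^\delta$ can be replaced by $\log^{1/4}d$.

Here is the idea behind Theorem~\ref{thm:main}. Put $H=B-\sum_ix_iA^{(i)}$. Gaussian measure barely notices a dilation by $1+O(n^{-1/2})$, so it is enough to resolve the spectrum of $H$ near zero to precision $\eta\approx n^{-1/2}$. We show that the resolvent at this scale behaves like a polynomial in $x$ of degree about $\eta^{-1/2}$. Consequently many points of $S$ lie at distance about $\eta^{1/4}$ from the boundary. The square root is the one familiar from Chebyshev and Lanczos iterations at a spectral edge~\cite{KW}. Chebyshev polynomials, however, blow up on the negative eigenvalues that $H$ has outside $S$. We use instead a double commutator argument modeled on the IMS localization formula~\cite{Simon} and the Combes--Thomas estimate~\cite{CT}, with the Hermite degree in the role of position. It feels the negative eigenvalues only through their sum. That sum is in turn controlled by the resolvent at a coarser scale, and the two estimates are proved together by induction.

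\section{Preliminaries}

We write $\E$ for integration against $\G^n$. For a matrix $A$, $\|A\|$ is the operator norm and $\|A\|_F$ the Frobenius norm. If $A$ is Hermitian, $A_-=(|A|-A)/2$ is its negative part. Scalars are identified with multiples of the identity. We set
\[
X(x)=\sum_ix_iA^{(i)},\qquad H(x)=B-X(x)\;.
\]
A \emph{field} is a function $u:\R^n\to\mathbb C^{d\times d}$, and $X$ and $H$ act on fields by left multiplication. For a weight $w\ge0$ let $\ip uv_w=\E[w\Tr(u^*v)]$ and $\|u\|_w^2=\ip uu_w$. When $w=1$ we write $\ip uv$ and $\|u\|_2$.

Let $N=-\Delta+x\cdot\nabla$, which multiplies Hermite polynomials by their degree, and let $P_t=e^{-tN}$ be the Ornstein--Uhlenbeck semigroup. Both act on fields entrywise. Everything we integrate by parts is $C^2$ with derivatives of polynomial growth. For $\tau>0$ put $R_\tau=(1+\tau N)^{-1}$ and $T_\tau=1-R_\tau$, so that
\begin{equation}\label{eq:gamma}
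R_\tau^z=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-t}P_{t\tau}\,dt\qquad(\operatorname{Re}z>0)\;.
\end{equation}
Mehler's formula and H\"older's inequality give, in any norm and for every unit vector $b$,
\begin{equation}\label{eq:mehler}
\|\partial_b^lP_tf\|\le C_r\,t^{-l/2}\,(P_t\|f\|^r)^{1/r}\qquad(l=1,2,\ r>1)\;.
\end{equation}
The linearity of $X$ is used mainly through the next fact.

\begin{fact}\label{fact:bridge}
We have $[N,[N,X]]=X$ and, for $t,t'>0$,
\[
P_tXP_{t'}=\frac{\sinh t'}{\sinh(t+t')}\,XP_{t+t'}+\frac{\sinh t}{\sinh(t+t')}\,P_{t+t'}X\;.
\]
\end{fact}
\begin{proof}
Multiplication by $x_i$ is the sum of $\partial_i$, which lowers the Hermite degree by one, and its adjoint, which raises it by one. Both identities hold for each summand. For the second one, use $\sinh t'+e^{\pm(t+t')}\sinh t=e^{\pm t}\sinh(t+t')$.
\end{proof}

The following two facts concern an arbitrary closed convex set $S\subseteq\R^n$.

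\begin{fact}\label{fact:inner}
If the set $S'$ of centers of balls of radius $r$ contained in $S$ has positive measure, then $\GSA(S)\le r^{-1}\log(1/\G^n(S'))$.
\end{fact}
\begin{proof}
Let $S_t$ be the closed $t$-neighborhood of $S$. Then $\frac t{r+t}S'+\frac r{r+t}S_t\subseteq S$. By log-concavity of $\G^n$, $\log\G^n(S_t)-\log\G^n(S)\le\frac tr\log(1/\G^n(S'))$. Let $t\to0$.
\end{proof}

\begin{fact}\label{fact:small}
For $n\ge2$, $\GSA(S)\le C(n\,\G^n(S))^{1/4}+C\sqrt{\log n}$ with an absolute constant $C$.
\end{fact}
\begin{proof}
We follow Nazarov's method~\cite{Naz}. Subsets of a hyperplane have $\GSA$ at most $1$, so assume that $S$ has interior points. Then $\GSA(S)=\int_{\partial S}d\sigma$, where $\sigma$ is surface measure times the Gaussian density. Let $z$ be the point of $S$ nearest to the origin. Since $\|x\|^2\ge\|x-z\|^2+\|z\|^2$ on $S$, Ball's bound for $S-z$ gives $\GSA(S)\le Ce^{-\|z\|^2/2}n^{1/4}$. So we may assume $\|z\|^2\le\log n$. Let $\nu$ be the outer normal and $h=\ip{x-z}{\nu}\ge0$. By the divergence theorem,
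\[
\int h\,d\sigma=\E\big[\one_S\,(n-\|x\|^2+\ip zx)\big]\le\sqrt{3n\,\G^n(S)}\;.
\]
The outer normal rays are disjoint and spread apart, so
\[
1\ge\int\!\!\int_0^\infty e^{-t\ip x\nu-t^2/2}\,dt\,d\sigma\ge c\int\frac{d\sigma}{1+\|z\|+h}\;.
\]
Cauchy--Schwarz now gives $\GSA(S)^2\le C(1+\|z\|)\GSA(S)+C\sqrt{n\,\G^n(S)}$.
\end{proof}

Next we choose a convenient description of a spectrahedron.

\begin{claim}\label{claim:normal}
A spectrahedron $S\ne\R^n$ of size $d$ with $\G^n(S)\ge\alpha$ has a description of size at most $d$ in which $\|B\|\le1$, $\|X(b)\|\le\|b\|$ for all $b$, $\E\|X\|^r\le C_r$ for all $r\ge1$, and
\[
\G^n(\{H\succeq\eta_0\})\ge\alpha/2,\qquad\text{where }\eta_0=c\alpha^4/\sqrt n\;.
\]
Here $c$ is absolute and $C_r$ depends only on $r$.
\end{claim}
\begin{proof}
Let $z$ be the barycenter of $\G^n$ conditioned on $S$, so $\|z\|\le\alpha^{-1/2}$. If $H(z)v=0$, then $v^THv$ vanishes on $S$. Hence $Hv$ vanishes on $S$, and therefore everywhere. Delete this common kernel and apply a congruence to get $H(z)=1$.

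For a unit vector $v$, Markov's inequality shows that the affine function $v^THv$ lies in $[0,2]$ on a set of measure at least $\alpha/2$. Its gradient therefore has norm at most $2/\alpha$. Thus $\|X(b)\|\le2\|b\|/\alpha$ and $\|B\|\le3\alpha^{-3/2}$. Since $\lambda_{\max}(X)\le\|B\|$ on $S$, Gaussian concentration and symmetry give $\E\|X\|^r\le C_r\alpha^{-2r}$.

The map $x\mapsto\eta z+(1-\eta)x$ sends $S$ into $\{H\succeq\eta\}$. By Pinsker's inequality it moves $\G^n$ by at most $\alpha/2$ in total variation if $\eta$ is a small multiple of $\alpha^2/\sqrt n$. Finally, multiply $H$ by $\alpha^2/3$.
\end{proof}

For the lower bound we need two known results. GOE matrices have variance $1$ off the diagonal and $2$ on it.

\begin{theorem}[Ledoux and Rider~\cite{LR}]\label{thm:LR}
For a $d\times d$ GOE matrix $A$ and $0<\eta<1$, we have $\Pr[\,|\lambda_{\max}(A)-2\sqrt d|>2\eta\sqrt d\,]\le Ce^{-d\eta^{3/2}/C}$, with $C$ absolute.
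\end{theorem}

\begin{lemma}[{\cite[Lemma 8]{ARY}}]\label{lem:good}
Let $d\le n/C$ for a large absolute constant $C$, and let $A^{(1)},\dots,A^{(n)}$ be independent $d\times d$ GOE matrices. With probability at least $1-e^{-n/50}$, every unit vector $v$ satisfies $\sum_i(v^TA^{(i)}v)^2\ge n/4$.
\end{lemma}

\section{Proof of main theorem}

Fix a description of $S$ as in Claim~\ref{claim:normal}, whose size we again call $d$. Fix an integer $p\ge4$ and set $k=3p$. In this section $C$ and $c$ are positive constants that depend only on $p$.

We work with weights $w=e^{-W}$, where $W\ge0$ is bounded. Call $w$ \emph{$\tau$-regular} if $\|\nabla W\|^2+|NW|\le1/(100\tau)$ everywhere. In that case $|Nw^a|\le w^a/(25\tau)$ for $|a|\le2$, and so
\begin{equation}\label{eq:regular}
P_tw^a\le e^{t/(25\tau)}w^a\;.
\end{equation}
By Jensen's inequality and self-adjointness, $R_\tau$ and $P_t$ for $t\le\tau$ then have norm at most $2$ with respect to $\|\cdot\|_w$. For $0<\eta,\tau\le1$ define
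\[
q_w(u)=\ip u{(|H|+\eta)u}_w,\qquad s=\tau^{2-1/p},\qquad J=\E[w\Tr(H+\eta)_-]+d\,\tau^{2p}\;.
\]
Let $u,v$ be fields of operator norm at most $C$ everywhere. Splitting according to whether $\|X\|\le\tau^{-1/p}$, and using the moments of $\|X\|$, we get
\begin{equation}\label{eq:trunc}
\tau^2\|Xu\|_w\|v\|_w\le s\|u\|_w\|v\|_w+Cd\,\tau^{2p}\;.
\end{equation}

The heart of the proof is that $R_\tau$ nearly commutes with $H$, up to an error $J$ that measures how far $H$ is from being positive.

\begin{lemma}\label{lem:comm}
Let $0<\eta,\tau\le1$, let $w$ be $\tau$-regular, and write $R=R_\tau$. Let $\phi,\phi'$ be fields of operator norm at most $2^k$ everywhere, and put $\beta=\|\phi\|_w^2+\|\phi'\|_w^2$. Then for every $M\ge1$,
\begin{align}
q_w(R\phi)&\le C\big(q_w(\phi)+s\|\phi\|_w^2+J\big)\;,\label{eq:bounded}\\
|\ip\phi{[H,R]\phi'}_w|&\le\frac CM\big(q_w(\phi)+q_w(\phi')\big)+C_M(s\beta+J)\;,\label{eq:comm}
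\end{align}
where $C_M$ depends only on $p$ and $M$.
\end{lemma}

\begin{proof}
Put $q=q_1$, $Y=X(\nabla W)$ and $\Pi=[N,H]$, so that $\Pi u=-Xu+2\sum_iA^{(i)}\partial_iu$. Let
\[
G(u)=\operatorname{Re}\ip{(1+\tau N)u}{Hu}\;.
\]
We write $\Err_M$ for any quantity of the form $C\eta\beta+C_M(s\beta+J)$. Call a field $u$ \emph{tame} if each of $u$, $\tau\nabla W\cdot\nabla u$ and $\tau Nu$ has operator norm at most $C\sqrt w$ pointwise and squared $L^2$ norm at most $C\beta$. Up to the value of $C$, tameness is preserved by sums and by multiplication by $e^{\pm\ii W}$. We first show that tame fields satisfy
\begin{align}
M\tau|\ip u{\Pi u}|&\le G(u)+\Err_M\;,\label{eq:a}\\
q(u)&\le2G(u)+\Err_1\;,\label{eq:b}\\
M\tau|\ip u{Yu}|&\le G(u)+\Err_M\;.\label{eq:c}
\end{align}

By Fact~\ref{fact:bridge}, $P_tHP_{t'}$ equals $\frac{t'}{t+t'}HP_{t+t'}+\frac t{t+t'}P_{t+t'}H$ plus multiples of $XP_{t+t'}$ and $P_{t+t'}X$ with coefficients of size at most $(t+t')^2$. Take $z=\frac12\pm\ii M$, expand $R^{\bar z}$ and $R^z$ by Eq.~\eqref{eq:gamma}, and evaluate the resulting beta integrals. This gives
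\[
R^{\bar z}HR^z=z\,HR+\bar z\,RH+F,\qquad|\ip g{Fg}|\le C_M\tau^2\|Xg\|_2\|g\|_2\;.
\]
For $g=(1+\tau N)u$ and $v=R^zg$, it follows from Eq.~\eqref{eq:trunc} with weight $1$ that
\[
\ip v{Hv}\le G(u)\pm\ii M\tau\ip u{\Pi u}+\Err_M\;,
\]
where $\ip u{\Pi u}$ is purely imaginary. The spectral theorem gives $\|v\|_2\le\|g\|_2$, with no dependence on $M$. Eqs.~\eqref{eq:gamma} and~\eqref{eq:regular} give $\|v\|\le C_M\sqrt w$ pointwise. Since $H_-\preceq\eta+(H+\eta)_-$, we get $\ip v{Hv}\ge-C\eta\beta-C_MJ$. Choosing the sign proves Eq.~\eqref{eq:a}.

The same argument with $z=\frac12$ and $2\tau$ in place of $\tau$ gives $2G(u)-\ip u{Hu}\ge-\Err_1$. As $|H|=H+2H_-$, Eq.~\eqref{eq:b} follows. In particular $G(u)\ge-\Err_1$. For Eq.~\eqref{eq:c}, put $u_\pm=e^{\pm\ii W}u$ and compute
\begin{align*}
\ip{u_\pm}{\Pi u_\pm}&=\ip u{\Pi u}\pm2\ii\ip u{Yu}\;,\\
G(u_+)+G(u_-)&=2G(u)+2\tau\ip u{\|\nabla W\|^2Hu}\;.
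\end{align*}
Eq.~\eqref{eq:a} for $u_\pm$ gives $4M\tau|\ip u{Yu}|\le2G(u)+q(u)/50+\Err_M$. Now apply Eq.~\eqref{eq:b}.

Next let $f$ be $\sqrt w\phi$ or $\sqrt w\phi'$, let $\chi=w^a$ with $a=\pm\frac12$, and consider $u=\chi R(f/\chi)$. By the product rule, Eq.~\eqref{eq:mehler} and the identity $\tau NR=1-R$, each of the three fields in the definition of tameness is bounded pointwise by
\[
C\|f\|+C\chi\,\big((R+R^{1/2})\|f/\chi\|^2\big)^{1/2}\;,
\]
both in operator norm and in Frobenius norm. Hence $u$ is tame by Eq.~\eqref{eq:regular}. One integration by parts gives the localization formula
\[
G(u)=\operatorname{Re}\ip f{Hu}+\frac\tau4\ip u{\|\nabla W\|^2Hu}+a\tau\ip u{Yu}\;.
\]
The three terms are at most $2q(f)+q(u)/8$, $q(u)/400$ and $G(u)/8+\Err_4$, the last by Eq.~\eqref{eq:c} with $M=4$. Using Eq.~\eqref{eq:b} and $\eta\beta\le q_w(\phi)+q_w(\phi')$, we conclude that
\begin{equation}\label{eq:G}
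G(u)\le C\big(q_w(\phi)+q_w(\phi')+s\beta+J\big)\;.
\end{equation}
For $a=\frac12$ and $\phi'=\phi$ we have $q(u)=q_w(R\phi)$, so Eqs.~\eqref{eq:b} and~\eqref{eq:G} give Eq.~\eqref{eq:bounded}.

Finally, put $u=w^{-1/2}R(w\phi)$ and $u'=w^{1/2}R\phi'$. Since $[H,R]=\tau R\Pi R$,
\[
\ip\phi{[H,R]\phi'}_w=\tau\ip u{\Pi u'}+\tau\ip u{Yu'}\;.
\]
By polarization of Eqs.~\eqref{eq:a} and~\eqref{eq:c}, this has modulus at most $\frac2M(G(u)+G(u')+\Err_M)$. Eq.~\eqref{eq:comm} now follows from Eq.~\eqref{eq:G}.
\end{proof}

We apply this to the normalized resolvent $\psi_\eta=\eta(H+\ii\eta)^{-1}$, which has operator norm at most $1$. The field $T_\tau^k\psi_\eta$ should be thought of as the part of $\psi_\eta$ of Hermite degree above $1/\tau$.

\begin{lemma}\label{lem:res}
Let $(w_\tau)_{\tau>0}$ be weights, nondecreasing in $\tau$, such that $w_\tau$ is $\tau$-regular. Let $0<\eta\le1$, $\tau_*>0$ and $\Lambda\ge d$. If
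\[
\E[w_\tau\Tr(H+\eta)_-]\le\Lambda\,\eta^{1-p}\tau^{2p-1}\qquad\text{for all }\tau\ge\tau_*\;,
\]
then $\|T_\tau^k\psi_\eta\|_{w_\tau}^2\le C\Lambda\,\eta^{-p}\tau^{2p-1}$ for all $\tau\ge\tau_*$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_\eta$ and let $\Theta=\sup_{\tau\ge\tau_*}\tau^{1-2p}q_{w_\tau}(T_\tau^k\psi)$, which is finite. It suffices to prove $\Theta\le C\Lambda\eta^{1-p}$. We use the identity
\[
T_\tau^j=j\int_\tau^\infty(\tau/\sigma)^j\,T_\sigma^{j+1}\,\frac{d\sigma}\sigma\;,
\]
a form of Marchaud's inequality~\cite{Mar}. Together with Minkowski's inequality and $w_\tau\le w_\sigma$, it shows by downward induction on $j$ that
\begin{equation}\label{eq:marchaud}
\eta\|T_\tau^j\psi\|_{w_\tau}^2\le q_{w_\tau}(T_\tau^j\psi)\le C\Theta\,\tau^{2p-1}\qquad(p\le j\le k,\ \tau\ge\tau_*)\;.
\end{equation}
Fix $\tau\ge\tau_*$, drop the subscript $\tau$, and let $\phi=T^k\psi$. If $\tau>1$, then simply $q_w(\phi)\le Cd$. So assume $\tau\le1$, and note that $J\le2\Lambda\eta^{1-p}\tau^{2p-1}$.

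Let $\ad(F)=[T,F]=[F,R]=\tau R[N,F]R$. Since $(H+\ii\eta)\psi$ is constant, it is annihilated by $T^k$. Therefore
\[
(H+\ii\eta)\phi=-\sum_{l=1}^k\binom kl\ad^l(H)\,T^{k-l}\psi\;.
\]
Pair this, with weight $w$, against $\tilde\phi=(H+\ii\eta)|H+\ii\eta|^{-1}\phi$. This field has the same norms as $\phi$ and the same value of $q_w$. The left side gives at least $q_w(\phi)/2$. The term $l=1$ is bounded by Eq.~\eqref{eq:comm}.

For the remaining terms, Fact~\ref{fact:bridge} gives $\ad^{2j}(H)=-\tau^{2j}R^{2j}XR^{2j}$ for $j\ge1$. So for $l\ge2$, the operator $\ad^l(H)$ is $\tau^{2\lfloor l/2\rfloor}$ times a sum of at most two operators of the form $\pm R^aXR^b$. For $2\le l<2p$, Eq.~\eqref{eq:trunc} bounds the $l$-th term by $Cs\|\phi\|_w\|T^{k-l}\psi\|_w+CJ$. For $l\ge2p$, the term is at most $Cd\tau^{2p}\le CJ$. By Eq.~\eqref{eq:marchaud},
\[
q_w(\phi)\le\Big(\frac CM+C_M\frac s\eta\Big)\Theta\,\tau^{2p-1}+C_MJ\;.
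\]
Fix $M$ large, and then $c$ small, so that the bracket is at most $1/2$ whenever $s\le c\eta$.

If instead $s>c\eta$, we start from $q_w(\psi)\le2\eta d$ and apply Eq.~\eqref{eq:bounded} $k$ times. This gives $q_w(\phi)\le C(sd+J)$, and here $s\le C\eta^{1-p}s^p=C\eta^{1-p}\tau^{2p-1}$. Combining the cases, $\Theta\le\Theta/2+C\Lambda\eta^{1-p}$.
\end{proof}

For $\eta\ge1$ there is a direct bound. We have $Nf=\partial_xf-\E_g\partial_g^2f$, where $g$ is an independent standard Gaussian vector. So $N^p\psi_\eta$ is an average of a bounded sum of products of resolvents, matrices $X(g_j)$, and at most $p$ factors $X(x)$. This yields $\|N^p\psi_\eta\|\le C(1+\|X\|)^p$. Since $T_\tau=\tau R_\tau N$, we obtain
\begin{equation}\label{eq:large}
\|T_\tau^k\psi_\eta\|_2^2\le Cd\,\tau^{2p}\qquad(\eta\ge1,\ \tau>0)\;.
\end{equation}

We now construct weights that meet the hypothesis of Lemma~\ref{lem:res}. Let $K=C_0\alpha^{-4}$, where $C_0$ is sufficiently large in terms of $p$. The constants $C$ do not depend on $C_0$, except in the expression $\exp(\alpha^{-C})$. Put
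\[
\theta=K^{-1/(4p)},\quad\kappa=K^3,\quad\varepsilon=K^{-12p},\quad m=100p^2,\quad\tau_j=\theta^j,\quad Q_\tau=R_\tau^m\;.
\]
For $j\ge0$ define
\[
D_j=\{P_{\tau_j/\kappa}\one_S<\alpha^2/64\},\qquad\pi_j=Q_{\tau_j}^2\one_{D_j},\qquad\omega_0=1,\qquad\omega_{j+1}=\frac{\varepsilon}{\varepsilon+\pi_j}\,\omega_j\;.
\]
Informally, $\omega_j$ penalizes a point once for each scale at which noise has a noticeable chance of carrying it well outside $S$. Set $w_\tau=\omega_j$ for $\tau_{j+1}<\tau\le\tau_j$, and $w_\tau=1$ for $\tau>1$.

\begin{claim}\label{claim:weights}
Each $w_\tau$ is $\tau$-regular. There is a set $\Omega\subseteq\{H\succeq\eta_0\}$ of measure at least $\alpha^2/64$ on which $w_\tau\ge\exp(-\alpha^{-C})$ for all $\tau$.
\end{claim}

\begin{proof}
By Eq.~\eqref{eq:gamma}, $\pi_j$ is the average of $P_{t\tau_j}\one_{D_j}$ over $t$ drawn from the gamma distribution with parameter $2m$. Also, $\tau_jN\pi_j$ is the same average with the extra factor $(2m-1)/t-1$. As $t^{-m}$ has finite mean, H\"older's inequality and Eq.~\eqref{eq:mehler} give
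\[
\sqrt{\tau_j}\,\|\nabla\pi_j\|+\tau_j|N\pi_j|\le C\pi_j^{1-1/m}\le C\varepsilon^{-1/m}(\varepsilon+\pi_j)\;.
\]
Summing geometric series, $W=-\log\omega_j$ satisfies
\[
\|\nabla W\|^2+|NW|\le C\varepsilon^{-2/m}/\tau_{j-1}=CK^{-1/(100p)}/\tau_j\;.
\]
This proves regularity.

For the second part we use Rota's martingale representation~\cite{Rota}. Let $S'=\{H\succeq\eta_0\}$ and let $(x_t)$ be the stationary Ornstein--Uhlenbeck process. Then $U_t=P_t\one_{S'}(x_t)$ is the conditional probability of $x_0\in S'$ given $(x_u)_{u\ge t}$, so it is a reverse martingale. Let $U$ be its infimum over rational $t>0$. Optional stopping gives $\Pr[x_0\in S',\,U<\alpha/4]\le\alpha/4$, so $U\one_{S'}(x_0)$ has mean at least $\alpha^2/16$. Moreover $P_{2t}\one_{S'}(x_0)\ge\E[U\mid x_0]$. Hence there is $\Omega_0\subseteq S'$ of measure at least $\alpha^2/32$ on which $P_t\one_S\ge\alpha^2/32$ for all $t>0$.

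Let $f=P_{\tau_j/\kappa}\one_S$. On $\Omega_0$, Chebyshev's inequality gives $P_t\one_{D_j}\le C\alpha^{-4}(P_tf^2-(P_tf)^2)$. If $a_l$ is the squared norm of the degree-$l$ part of $\one_S$, the last difference has mean at most $\sum_l2lt\,e^{-2l\tau_j/\kappa}a_l$. Averaging over $t$ and summing over $j$,
\[
\E\Big[\one_{\Omega_0}\sum_j\pi_j\Big]\le C\alpha^{-4}\sum_la_l\sum_jl\tau_j\,e^{-2l\tau_j/\kappa}\le C\alpha^{-4}\kappa\;.
\]
So $\sum_j\pi_j\le C\alpha^{-6}\kappa$ on a subset $\Omega$ carrying at least half the measure of $\Omega_0$. To finish, note that $w_\tau\ge\exp(-\sum_j\pi_j/\varepsilon)$.
\end{proof}

\begin{lemma}\label{lem:neg}
For all $j\ge0$ and $0<\eta\le1$, we have $\E[\omega_j\Tr(H+\eta)_-]\le K^4d\,\eta^{1-p}\tau_j^{2p-1}$.
\end{lemma}

\begin{proof}
The case $j=0$ follows from $\E\|H\|\le C$. Assume the bound for all indices up to $j$, and write $\tau=\tau_j$ and $Q=Q_\tau$. Since $\theta^{-2p}=K^{1/2}$, Lemma~\ref{lem:res} applies with $\tau_*=\tau$ and $\Lambda=K^{9/2}d$.

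For $h>0$ let $n_h(x)$ be the number of eigenvalues of $H(x)$ in $[-2h,-h]$. Our main goal is the estimate
\begin{equation}\label{eq:count}
\E[\omega_{j+1}\one_{\pi_j\le1/2}\,n_h]\le C\alpha^{-4}K^2\Big(\|T_\tau^k\psi_{Kh}\|_{w_\tau}^2+\kappa^{-2p}\|T_{\kappa\tau}^k\psi_{Kh}\|_{w_{\kappa\tau}}^2\Big)\;.
\end{equation}
Let $Z=KhH(H^2+K^2h^2)^{-1}$ be the real part of $\psi_{Kh}$. Then $Z\succeq0$ on $S$, and $Z(x)$ has at least $n_h(x)$ eigenvalues that are at most $-1/(2K)$. Thus for any symmetric matrix $F$,
\begin{equation}\label{eq:weyl}
Z(x)\succeq F-\frac1{4K}\quad\Longrightarrow\quad n_h(x)\le16K^2\|F\|_F^2\;.
\end{equation}
For $\sigma\ge\tau$, split $Z$ into the rough part $Z^\sigma=(1-Q_\sigma)^kZ$ and the smooth part $Z_\sigma=Z-Z^\sigma$. Since $1-Q_\sigma$ is $T_\sigma$ times a polynomial in $R_\sigma$, and $\omega_j\le w_\sigma$,
\begin{equation}\label{eq:rough}
\|Z^\sigma\|_{\omega_j}\le C\|T_\sigma^k\psi_{Kh}\|_{w_\sigma}\;.
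\end{equation}
The smooth part is $R_\sigma$ applied to a field of operator norm at most $C$. So for a unit vector $v$, the function $f=v^TZ_\sigma v$ satisfies $|f|\le C$ and $\|\nabla f\|^2+|Nf|\le C/\sigma$. It follows that $P_t[(f-f(x))^2](x)\le Ct/\sigma$.

Suppose that $\mathcal P$ is an average of the operators $P_t$ over a distribution of $t$ with mean at most $C\sigma/\kappa$, and that $\mathcal P\one_S(x)\ge\alpha^2/128$. By Cauchy--Schwarz, $\mathcal P(\one_SZ_\sigma)(x)/\mathcal P\one_S(x)$ is within $C\alpha^{-1}\kappa^{-1/2}\le1/(8K)$ of $Z_\sigma(x)$ in operator norm. Since $\mathcal P(\one_SZ)\succeq0$, we deduce
\begin{equation}\label{eq:compare}
Z(x)\succeq Z^\sigma(x)-\frac{\mathcal P(\one_SZ^\sigma)(x)}{\mathcal P\one_S(x)}-\frac1{8K}\;.
\end{equation}

For $x\notin D_j$ we take $\sigma=\tau$ and $\mathcal P=P_{\tau/\kappa}$. Eqs.~\eqref{eq:weyl} and~\eqref{eq:compare} give
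\[
n_h\le C\alpha^{-4}K^2\big(\|Z^\tau\|_F^2+P_{\tau/\kappa}\|Z^\tau\|_F^2\big)\;.
\]
By Eqs.~\eqref{eq:regular} and~\eqref{eq:rough}, the integral of this against $\omega_{j+1}\le\omega_j$ is accounted for by the first term in Eq.~\eqref{eq:count}.

For $x\in D_j$ with $\pi_j(x)\le1/2$ we take $\sigma=\kappa\tau$ and $\mathcal P=Q^2P_{\tau/\kappa}$. This is allowed because $\mathcal P\one_S\ge(1-\pi_j)\alpha^2/64$. We can write
\[
Z^\sigma=Z^\tau-(1-Q)^kZ_\sigma+QF,\qquad\mathcal P(\one_SZ^\sigma)=QF'\;,
\]
where $F$ is a fixed polynomial in $Q$ applied to $Z^\sigma$, and $F'=QP_{\tau/\kappa}(\one_SZ^\sigma)$. The field $(1-Q)^kZ_\sigma$ has operator norm at most $C\tau\sup\|NZ_\sigma\|\le C/\kappa\le1/(8K)$. Put $g=\|F\|_F+\|F'\|_F$. Then $\E[\omega_jg^2]\le C\|Z^\sigma\|_{\omega_j}^2$, and Eqs.~\eqref{eq:weyl} and~\eqref{eq:compare} give
\[
n_h\le C\alpha^{-4}K^2\big(\|Z^\tau\|_F^2+(Qg)^2\big)\;.
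\]
It is in the last term that the penalty pays off. Let $\rho=(Q\one_{D_j})^{1/2}$, which is positive unless $D_j$ is null. Cauchy--Schwarz gives
\[
(Qg)^2\le Q\rho\cdot Q(g^2/\rho)\le\pi_j^{1/2}\,Q(g^2/\rho),\qquad Q(\omega_j\one_{D_j})\le(Q\omega_j^2)^{1/2}\rho\le C\omega_j\rho\;.
\]
Also $\omega_{j+1}\pi_j^{1/2}\le\varepsilon^{1/2}\omega_j$. Since $Q$ is self-adjoint,
\[
\E[\omega_{j+1}\one_{D_j}(Qg)^2]\le\varepsilon^{1/2}\,\E[Q(\omega_j\one_{D_j})\,g^2/\rho]\le C\varepsilon^{1/2}\,\E[\omega_jg^2]\;.
\]
As $\varepsilon^{1/2}=\kappa^{-2p}$, this and Eq.~\eqref{eq:rough} complete the proof of Eq.~\eqref{eq:count}.

If $Kh\le1$, Lemma~\ref{lem:res} bounds the right side of Eq.~\eqref{eq:count} by $C\alpha^{-4}K^{13/2-p}d\,h^{-p}\tau^{2p-1}$. If $Kh>1$, Eq.~\eqref{eq:large} bounds it by $C\alpha^{-4}K^2d\,\tau^{2p}$. Now
\[
\Tr(H+\eta)_-\le\sum_h2h\,n_h+d\,\|H\|\,\one_{\|H\|>1/\tau}\;,
\]
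where $h$ runs over those of $\eta,2\eta,4\eta,\dots$ that are at most $1/\tau$. The last term has mean at most $Cd\tau^{2p}$. Where $\pi_j>1/2$ we have $\omega_{j+1}\le2\varepsilon\omega_j$, and there we use the induction hypothesis directly. Altogether, as $p\ge4$,
\[
\E[\omega_{j+1}\Tr(H+\eta)_-]\le\big(C\alpha^{-4}K^{5/2}+2\varepsilon K^4\big)\,d\,\eta^{1-p}\tau^{2p-1}\;.
\]
For large $C_0$ the bracket is at most $K^{7/2}\le K^4\theta^{2p-1}$, which closes the induction.
\end{proof}

It remains to turn the smoothness of the resolvent into a statement about distances.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $S$ is a cylinder over a spectrahedron of dimension at most $d^2$ with the same measure and surface area. So we may assume $n\le d^2$, and of course $S\ne\R^n$. Below, $L$ denotes quantities of the form $\exp(\alpha^{-C})$. By Lemmas~\ref{lem:res} and~\ref{lem:neg},
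\[
\|T_\tau^k\psi_h\|_{w_\tau}^2\le L\,d\,h^{-p}\tau^{2p-1}\qquad(0<h\le1,\ \tau>0)\;.
\]
Let $\Delta_h(x)=\sup_{\|b\|=1}\|\partial_b^2\psi_h(x)\|$. The spectral theorem gives
\[
\psi_h-\E\psi_h=k(k+1)\int_0^\infty R_\tau^2T_\tau^k\psi_h\,\frac{d\tau}\tau\;,
\]
with the second derivatives converging in $L^2$. Eqs.~\eqref{eq:gamma} and~\eqref{eq:mehler} give $\|\partial_b^2R_\tau^2\phi\|\le C\tau^{-1}(R_\tau\|\phi\|^2)^{1/2}$. Using Claim~\ref{claim:weights} and $\|T_\tau^k\psi_h\|\le2^k$, we obtain for $h\le1$
\[
\E[\one_\Omega\Delta_h]\le L\int_0^\infty\min\big\{1,(d\,h^{-p}\tau^{2p-1})^{1/2}\big\}\frac{d\tau}{\tau^2}\le L\,(d/h^p)^{1/(2p-1)}\;.
\]
For $h>1$ we have $\Delta_h\le2/h^2$. Let $h$ run over $\eta_0,2\eta_0,4\eta_0,\dots$. By Markov's inequality, there is a subset of $\Omega$ of measure at least $\alpha^2/128$ on which
\[
5\sum_h\Delta_h^{1/2}\le L\,(d/\eta_0^p)^{1/(4p-2)}=:1/r\;.
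\]

Fix a point $x$ of this subset and a unit vector $b$. Let $A=X(b)$ and $V=H^{-1/2}AH^{-1/2}$, and recall that $H=H(x)\succeq\eta_0$. Let $E_h$ and $F_h$ be the spectral projections of $H$ for $[h,2h)$ and $[h,\infty)$. We have
\[
\partial_b^2\psi_h=2h\,(H+\ii h)^{-1}A(H+\ii h)^{-1}A(H+\ii h)^{-1}\;,
\]
so $\|E_hA(H+\ii h)^{-1}AE_h\|\le\frac52h\Delta_h$. The Hermitian part of $(H+\ii h)^{-1}$ dominates $\frac12F_hH^{-1}$, and therefore $\|F_hVE_h\|^2\le5\Delta_h$. Since $V=\sum_h(F_hVE_h+E_hVF_{2h})$, it follows that $\|V\|\le1/r$. Hence $H(x+tb)\succeq0$ for $|t|\le r$, so the ball of radius $r$ around $x$ lies in $S$. Fact~\ref{fact:inner} and $n\le d^2$ now give
\[
\GSA(S)\le L\,(d\,n^{p/2})^{1/(4p-2)}\le L\,d^{1/p}\,n^{1/8}\;.
\]
Choose $p\ge\max\{4,1/\delta\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $C$ be the constant of Theorem~\ref{thm:main} for $\delta=1/(32a)$, and put $\alpha=(\frac1{32}\log n)^{-1/C}$, which is at most $1/2$ for large $n$. If $\G^n(S)\ge\alpha$, the theorem gives $\GSA(S)\le n^{3/16}$. Otherwise Fact~\ref{fact:small} gives $\GSA(S)=O(\alpha^{1/4}n^{1/4})$.
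\end{proof}

\section{Proof of the lower bound}

We use the construction of~\cite{ARY} with many independent blocks. The largest eigenvalue over all blocks is more concentrated than that of a single block, and this lets us make the blocks smaller. All constants here are absolute.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lceil c_1\log d\rceil$ for a small constant $c_1>0$, and let $d_0=\lceil n^{3/4}/\sqrt\ell\,\rceil$. Then $\ell/d_0\le(2c_1)^{3/2}$. For $1\le j\le\ell+1$, let $t_j$ be the level that the largest eigenvalue of a $d_0\times d_0$ GOE matrix exceeds with probability exactly $1000^{-j}$. By Theorem~\ref{thm:LR}, every $t_j$ is within $C\sqrt{d_0}\,(\ell/d_0)^{2/3}\le\sqrt{d_0}$ of $2\sqrt{d_0}$. So for some $j\le\ell$,
\[
t_{j+1}-t_j\le C\sqrt{d_0}\,\ell^{-1/3}d_0^{-2/3}\le C\sqrt{d_0/n}\;.
\]
Let $A^{(1)},\dots,A^{(n)}$ be independent block-diagonal matrices, each with $10\cdot1000^j$ independent $d_0\times d_0$ GOE blocks. Their size is at most $d$ when $c_1$ is small and $n$ is large. Put $f(x)=\lambda_{\max}(X(x))$.

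For fixed $x\ne0$, the ratio $f(x)/\|x\|$ lies in $[t_j,t_{j+1}]$ with probability at least $1-e^{-10}-0.01\ge0.98$. Also $|\|x\|-\sqrt n|\le10$ on a set of Gaussian measure at least $0.98$. Hence there is an interval $I\subseteq(0,\infty)$ of length $C\sqrt{d_0}$ such that $\G^n(\{f\in I\})\ge0.9$ with probability at least $0.6$ over the matrices. Since $de^{-n/50}=o(1)$, we can fix matrices for which this holds and every block satisfies the conclusion of Lemma~\ref{lem:good}.

Wherever $f$ is differentiable, $\nabla f=(v^TA^{(i)}v)_i$ for a top unit eigenvector $v$ supported in one block. So $\|\nabla f\|\ge\sqrt n/2$ almost everywhere. Let $I'$ be the part of $I$ at or above the median of $f$. The coarea formula gives
\[
\int_{I'}\GSA(\{f\le t\})\,dt=\E\big[\|\nabla f\|\,\one_{f\in I'}\big]\ge0.2\sqrt n\;.
\]
Thus for some $t\in I'$, the spectrahedron $\{f\le t\}$ has measure at least $1/2$ and surface area at least $c\sqrt{n/d_0}\ge c'n^{1/8}(\log d)^{1/4}$.
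\end{proof}

\end{document}
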